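\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ud}{\,\mathrm d}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Mu}{Mu}
\DeclareMathOperator{\BMO}{BMO}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title[Porosity and $A_p$ distance weights]{Porosity and $A_p$ distance weights on metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

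\begin{document}

\begin{abstract}
Let $X$ be a metric space with a doubling measure. For each $1\le p<\infty$, we characterize the sets $E\subset X$ for which a nonzero power of $\dist(\cdot,E)$ is a Muckenhoupt $A_p$ weight. The known result, for $p=1$, combines weak porosity with a doubling condition on the sizes of the holes of $E$. For all $p$, we find the sharp threshold on the porosity parameters beyond which no condition of the latter kind is needed. We also prove that, among reverse doubling spaces, porosity with arbitrary parameters gives uniform $A_p$ bounds exactly when the space satisfies a family of isoperimetric inequalities.
\end{abstract}

\maketitle

\section{Introduction and main results}

Much of weighted harmonic analysis and nonlinear potential theory rests on the Muckenhoupt classes $A_p$. Powers of distance functions are among their most useful explicit members, and they are the weights that appear in Hardy--Sobolev inequalities; see \cite{DILTV}. General references for weights and analysis on metric spaces are \cite{BB,H,ST}.

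Throughout, $(X,d)$ is a metric space, not necessarily complete, with a doubling Borel regular measure $\mu$. The letter $E$ always denotes a nonempty set with $\mu(\overline E)=0$, and $d_E=\dist(\cdot,E)$. We ask when $d_E^{-\alpha}\in A_p(X)$ for some $\alpha\neq0$. The assumption on $\overline E$ is clearly necessary for this.

For $p=1$ the answer is weak porosity, by the work of Vasin \cite{V} on the circle and of Anderson, Lehrb\"ack, Mudarra and V\"ah\"akangas \cite{ALMV} in $\R^n$. Our starting point is its extension to metric spaces by Mudarra \cite{M}. For $B=B(x,R)$, let $h_E(B)$ be the supremum of the radii $r\le2R$ of the balls contained in $B\setminus E$. The set $E$ is \emph{weakly porous} if there are $c,\delta\in(0,1)$ such that every $B\setminus E$ contains finitely many disjoint balls $B_i=B(x_i,r_i)$ with
\[
\delta h_E(B)\le r_i\le2R\quad\text{and}\quad\sum_i\mu(B_i)\ge c\mu(B).
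\]
By \cite[Theorem 1.1]{M}, $d_E^{-\alpha}\in A_1(X)$ for some $\alpha>0$ if and only if $E$ is weakly porous and $h_E(2B)\le Ch_E(B)$ for all $B$. The last condition cannot be omitted in general, but it can if $\mu$ has an annular decay property \cite[Example 8.1, Theorem 1.3]{M}. Aimar, G\'omez and G\'omez Vargas \cite{AGG} carried the $A_1$ characterization over to spaces of homogeneous type.

For $p>1$ the problem was solved in $\R^n$ by Pasquariello and Uriarte-Tuero \cite{PU}, who introduced median porosity, and independently by G\'omez Vargas \cite{GV}. See \cite{GU,KV} for later Euclidean developments. In metric spaces, the only characterizations for $p>1$ that we know of assume that $E$ is porous \cite{DILTV} or satisfies the conditions of the $A_1$ theorem \cite[Theorem 9.5]{M}.

\smallskip

We first solve the problem for all $p$ in every doubling space. A positive function $h$ of balls is a \emph{gauge} if, for some constant $C$,
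\begin{equation}\label{gauge}
C^{-1}\le\frac{h(B(y,S))}{h(B(x,R))}\le C\quad\text{whenever}\quad d(x,y)\le R\le S\le2R.
\end{equation}
If \eqref{gauge} is only required for $y=x$, we call $h$ \emph{doubling}. We say that $E$ is \emph{porous with gauge $h$} if there are $c,\delta\in(0,1)$ such that, for every $B=B(x,R)$, the set $B\setminus E$ contains finitely many disjoint balls $B_i=B(x_i,r_i)$ with
\begin{equation}\label{gaugeporous}
\delta h(B)\le r_i\le2R,\qquad\min\{d_E(x_i),R\}\le\frac{h(B)}\delta,\qquad\sum_i\mu(B_i)\ge c\mu(B).
\end{equation}
Thus a fixed portion of $B$ consists of holes of size about $h(B)$ that cannot be enlarged much. The hypothesis of Mudarra's theorem is the case $h=h_E$; see Remark \ref{rem:M}.

We also use a condition that involves no auxiliary function. Write $\mu_B(F)=\mu(B\cap F)/\mu(B)$, and abbreviate $\mu_B(\{d_E>r\})$ to $\mu_B(d_E>r)$. This is the portion of $B$ occupied by the centers of $E$-free balls of radius greater than $r$. For $0\le a<b<1$ and $0<\delta<1$, we call $E$ \emph{$(a,b,\delta)$-porous} if
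\begin{equation}\label{porous}
\mu_B(d_E>r)>a\quad\Longrightarrow\quad\mu_B(d_E>\delta r)\ge b
\end{equation}
for all balls $B$ and all $r>0$, and \emph{$(a,b)$-porous} if this holds for some $\delta$. For $a>0$ this is a version with balls of the median porosity of \cite{PU}. For $a=0$ it is weak porosity, except that the holes are centered in $B$ rather than contained in $B$. The corresponding hole functions are
\[
h_E^u(B)=\sup\{r>0:\mu_B(d_E>r)\ge u\},\qquad0<u<1.
\]

\begin{theorem}\label{thm:main}
Fix $0<a<b<1$. The following statements are equivalent:
\begin{enumerate}[label=\textup{(\Alph*)}]
\item\label{A} $E$ is porous with some gauge.
\item\label{B} $E$ is $(a,b)$-porous and $h_E^b$ is doubling.
\item\label{C} $d_E^{-\alpha}\in A_p(X)$ for some $\alpha\ne0$ and some $1\le p<\infty$.
\item\label{D} For every $p>1$, $d_E^{-\alpha}\in A_p(X)$ whenever $|\alpha|$ is small enough.
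\end{enumerate}
\end{theorem}

The proof is in Section \ref{sec:main}, and Theorem \ref{thm:range} gives the exact range of $\alpha$ for each $p>1$. Next we remove the doubling condition on the holes. Define
\[
\kappa(X)=\sup_{\lambda>1}\,\inf_B\frac{\mu(B)}{\mu(\lambda B)},\qquad\theta(a,b)=\max\Big\{\frac ab,\frac{1-b}{1-a}\Big\}.
\]
We always have $\kappa(X)\ge1/C_\mu$, where $C_\mu$ is the doubling constant. The annular decay property of \cite{M} says precisely that $\kappa(X)=1$.

\begin{theorem}\label{thm:threshold}
Let $0\le a<b<1$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $a>0$ and $\kappa(X)>\theta(a,b)$, then $E$ is $(a,b)$-porous if and only if \ref{C} holds.
\item If $\kappa(X)>\theta(0,b)=1-b$, then $E$ is $(0,b)$-porous if and only if $d_E^{-\alpha}\in A_1(X)$ for some $\alpha>0$.
\item For every $\kappa_0<\theta(a,b)$ there is a space $X$, bi-Lipschitz equivalent to $\R$ and with $\kappa(X)>\kappa_0$, containing an $(a,b)$-porous set for which \ref{C} fails.
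\end{enumerate}
\end{theorem}

In \emph{every} doubling space, therefore, a single condition on balls is both necessary and sufficient. One may take $0<a=1-b<1/(1+C_\mu)$ for $p>1$, and $a=0$, $b>1-1/C_\mu$ for $p=1$. A dyadic precursor of (ii), with a threshold depending on the dyadic system, is \cite[Corollary 7.4]{M}. The space in \cite[Example 8.1]{M} has $\kappa=2/3$, which matches the critical porosity constant $1/3$ found there.

The threshold is optimal in terms of $\kappa(X)$, but an individual space may do better. Our last main result identifies the property of the space that is responsible. Say that $(a,b)$-porosity is \emph{sufficient in $X$} if for every $\delta$ there are $\alpha,C>0$ such that $[d_E^{-\alpha}]_{A_2}\le C$ for all $(a,b,\delta)$-porous sets $E$. When $a=0$, it is equivalent to require this with $A_1$ in place of $A_2$ (Lemma \ref{lem:bmo}). For open sets $A,\Omega\subset X$, put
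\[
\partial_{a,b}(A;\Omega)=\bigcup\{B\subset\Omega: B\text{ is a ball with }a<\mu_B(A)<b\}.
\]
We say that $X$ satisfies the \emph{isoperimetric inequality} $I(a,b)$ if there are $\Lambda,\Gamma\ge1$ such that
\begin{equation}\label{iso}
\min\{\mu(B\cap A),\mu(B\setminus A)\}\le\Gamma\,\mu\big(\partial_{a,b}(A;\Lambda B)\big)
\end{equation}
for all balls $B$ and all open sets $A$.

\begin{theorem}\label{thm:spaces}
Let $0\le a<b<1$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $X$ satisfies $I(a,b)$, then $(a,b)$-porosity is sufficient in $X$.
\item If $\mu$ is reverse doubling and $(a,b)$-porosity is sufficient in $X$, then $X$ satisfies $I(a,b')$ for every $b'\in(b,1)$.
\end{enumerate}
In particular, for reverse doubling $\mu$ and fixed $a\in[0,1)$, $(a,b)$-porosity is sufficient for all $b\in(a,1)$ if and only if $I(a,b)$ holds for all $b\in(a,1)$.
\end{theorem}

Reverse doubling, recalled in \eqref{rd}, is automatic in connected spaces. Remark \ref{rem:limits} shows that neither this hypothesis nor the uniformity in the definition of sufficiency can be dropped. Two points are left open. We do not decide what happens at the critical values of the parameters in Theorems \ref{thm:threshold} and \ref{thm:spaces}. Also, for weak porosity exactly as defined in \cite{M}, we classify only the spaces whose balls satisfy a corkscrew condition (Corollary \ref{cor:M}).

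\smallskip

The proofs use no dyadic cubes. To bound $\log d_E$ in $\BMO$, we show that each level set is controlled by the set where $\log d_E$ is close to that level, and then we integrate over the levels. This is the familiar coarea passage from isoperimetric to Poincar\'e inequalities. Median criteria for $\BMO$ go back to John and to Str\"omberg \cite{S}, and the criterion with two arbitrary medians in $\R^n$ is due to \cite{PU}. Cwikel, Sagher and Shvartsman \cite{CSS} earlier related such criteria in $\R^n$ to the existence of cubes of intermediate density. For Theorem \ref{thm:spaces}(ii) we turn a set with small boundary into a net $E$ whose mesh changes abruptly across that boundary. The mesh is built from a maximal function, in the manner of Coifman and Rochberg \cite{CR}.

Section \ref{sec:prelim} contains notation and standard results. Section \ref{sec:holes} proves a criterion for $\BMO$ and the basic properties of the hole functions. Sections \ref{sec:main}, \ref{sec:threshold} and \ref{sec:spaces} contain the proofs of the three main theorems, and Section \ref{sec:range} determines the range of exponents.

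\section{Preliminary concepts}\label{sec:prelim}

We assume that $X$ has at least two points. Balls are open and come with a specified center and radius, and $\lambda B(x,R)=B(x,\lambda R)$. The doubling condition reads $0<\mu(2B)\le C_\mu\mu(B)<\infty$. We call $\mu$ \emph{reverse doubling} if there are $C,\sigma>0$ such that
\begin{equation}\label{rd}
\mu(B(x,\tau r))\le C\tau^\sigma\mu(B(x,r)),\qquad x\in X,\quad0<\tau\le1,\quad0<r\le\diam X.
\end{equation}
This holds if $X$ is connected or, more generally, uniformly perfect; see \cite[Chapter 13]{H}.

A weight is a locally integrable function that is positive almost everywhere. It belongs to $A_1(X)$ or to $A_p(X)$, $1<p<\infty$, if the corresponding quantity
\[
[w]_{A_1}=\sup_B\frac{\fint_Bw\ud\mu}{\essinf_Bw},\qquad[w]_{A_p}=\sup_B\fint_Bw\ud\mu\,\Big(\fint_Bw^{-\frac1{p-1}}\ud\mu\Big)^{p-1}
\]
is finite. As usual, $f_B=\fint_Bf\ud\mu$ and $\|f\|_{\BMO}=\sup_B\fint_B|f-f_B|\ud\mu$. We write $s\approx t$ when $s/t$ is bounded above and below by positive constants.

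Besides the $5r$-covering lemma and the Lebesgue density theorem, we need the following facts. See \cite[Chapter 3]{BB} for the first two and \cite{HPR,ST} for the third.

\begin{proposition}\label{prop:standard}
There are $C,c_0>0$, depending only on $C_\mu$, such that the following hold.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item \textup{(Weak type inequality.)} For $F$ measurable and $\lambda>0$, the union of all balls $B$ with $\mu_B(F)\ge\lambda$ has measure at most $C\mu(F)/\lambda$.
\item \textup{(John--Nirenberg inequality.)} If $0\le\beta\|f\|_{\BMO}\le c_0$, then $\fint_Be^{\beta|f-f_B|}\ud\mu\le C$ for all $B$.
\item If $w\in A_p(X)$, then $w^s\in A_p(X)$ for some $s>1$.
\end{enumerate}
\end{proposition}

By Jensen's inequality, $\|\log w\|_{\BMO}$ is bounded in terms of $p$ and $[w]_{A_p}$. Together with (2), this shows that each of \ref{C} and \ref{D} is equivalent to $\log d_E\in\BMO$. Likewise, $(a,b)$-porosity is sufficient in $X$ if and only if, for each $\delta$, the norms $\|\log d_E\|_{\BMO}$ are uniformly bounded over the $(a,b,\delta)$-porous sets.

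\section{A criterion for $\BMO$ and the hole functions}\label{sec:holes}

The following lemma is the key to Theorem \ref{thm:main}. The portion $c$ may be arbitrarily small, and nothing is assumed about $f$ on the rest of the ball.

\begin{lemma}\label{lem:key}
Let $f$ be measurable and finite almost everywhere, let $m$ be a real function of balls, and let $L,c>0$. Suppose that $|m(B(y,S))-m(B(x,R))|\le L$ whenever $d(x,y)\le R\le S\le2R$, and that
\begin{equation}\label{conc}
\mu_B(|f-m(B)|\le L)\ge c\quad\text{for every ball }B.
\end{equation}
Then $\fint_B|f-m(B)|\ud\mu\le C(C_\mu)L/c$ for every $B$. In particular $f\in\BMO$.
\end{lemma}

\begin{proof}
Fix $B=B(x,R)$. For $y\in B$ and $k\ge0$, put $B_k=B(y,2^{-k}R)\subset2B$ and $m_k=m(B_k)$. Then $|m_0-m(B)|\le L$ and $|m_{k+1}-m_k|\le L$. Apply the density theorem to the sets $\{jL\le f<(j+1)L\}$, $j\in\Z$. For almost every $y$ it gives $\mu_{B_k}(|f-f(y)|\le L)\to1$. By \eqref{conc}, we then have $|m_k-f(y)|\le2L$ for large $k$.

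For such a $y$, every $\lambda$ between $m(B)$ and $f(y)$ lies within $2L$ of some $m_j$. By \eqref{conc} again, the set
\[
F_\lambda=2B\cap\{|f-\lambda|\le3L\}
\]
satisfies $\mu_{B_j}(F_\lambda)\ge c$. Let $G_\lambda$ be the set of those $y\in B$ for which $\lambda$ lies between $m(B)$ and $f(y)$. The weak type inequality gives $\mu(G_\lambda)\le C\mu(F_\lambda)/c$. By Tonelli's theorem,
\[
\int_B|f-m(B)|\ud\mu=\int_\R\mu(G_\lambda)\ud\lambda\le\frac Cc\int_\R\mu(F_\lambda)\ud\lambda=\frac{6CL}c\,\mu(2B).\qedhere
\]
\end{proof}

Since $d_E>0$ almost everywhere, we have $0<h_E^u(B)<\infty$ and
\begin{equation}\label{quantile}
\mu_B\big(d_E\ge h_E^u(B)\big)\ge u,\qquad\mu_B\big(d_E>h_E^u(B)\big)\le u.
\end{equation}
Suppose that $E$ is $(a,b,\delta)$-porous, and let $h=h_E^b(B)$. For $r>h/\delta$ the conclusion of \eqref{porous} fails, and so its hypothesis fails too. Letting $r\downarrow h/\delta$, we obtain
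\begin{equation}\label{window}
\mu_B(d_E>h/\delta)\le a,\qquad\mu_B(h\le d_E\le h/\delta)\ge b-a.
\end{equation}

\begin{lemma}\label{lem:nested}
Let $E$ be $(a,b,\delta)$-porous, $0\le a<b<1$. If $B\subset B'$ are balls with $\mu(B)>\theta(a,b)\mu(B')$, then $\delta\le h_E^b(B')/h_E^b(B)\le1/\delta$.
\end{lemma}

\begin{proof}
Write $\theta=\theta(a,b)$. If $r<h_E^b(B)$, then $\mu_B(d_E>r)\ge b$, so $\mu_{B'}(d_E>r)>\theta b\ge a$. By \eqref{porous}, $h_E^b(B')\ge\delta r$. This gives the lower bound.

If $r=h_E^b(B)/\delta$, then $\mu_B(d_E\le r)\ge1-a$ by \eqref{window}. Hence $\mu_{B'}(d_E\le r)>\theta(1-a)\ge1-b$, and so $h_E^b(B')\le r$.
\end{proof}

\begin{lemma}\label{lem:bmo}
Let $f=\log d_E$. The following statements hold quantitatively.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $f\in\BMO$, then each $h_E^u$ is a gauge, $h_E^u(B)\approx e^{f_B}$, and $E$ is $(a,b)$-porous for all $0<a<b<1$.
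\item If $f\in\BMO$ and $E$ is $(0,b)$-porous, then $d_E^{-\alpha}\in A_1(X)$ for some $\alpha>0$.
\item If $d_E^{-\alpha}\in A_1(X)$ with $\alpha>0$, then $E$ is $(0,b)$-porous for all $0<b<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{quantile} and Chebyshev's inequality,
\[
|\log h_E^u(B)-f_B|\le\|f\|_{\BMO}/\min\{u,1-u\}.
\]
The function $B\mapsto e^{f_B}$ is a gauge, because both balls in \eqref{gauge} lie in $B(x,3R)$ and have measure comparable to it. If $\mu_B(d_E>r)>a$, then $r\le h_E^a(B)\le Kh_E^b(B)$ with $K\geq1$ independent of $B$. So \eqref{porous} holds for $\delta<1/K$.

(ii) An open set of measure zero is empty. Thus \eqref{window} and (i) give $\sup_Bd_E\le Ke^{f_B}$. For small $\alpha>0$, the John--Nirenberg inequality yields
\[
\fint_Bd_E^{-\alpha}\ud\mu\le Ce^{-\alpha f_B}\le CK^\alpha\inf_Bd_E^{-\alpha}.
\]

(iii) If $\mu_B(d_E>r)>0$, then $\essinf_Bd_E^{-\alpha}\le r^{-\alpha}$. By Chebyshev's inequality, $\mu_B(d_E\le\delta r)\le\delta^\alpha[d_E^{-\alpha}]_{A_1}$, which is at most $1-b$ for small $\delta$.
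\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

By Section \ref{sec:prelim}, it is enough to show that each of \ref{A} and \ref{B} is equivalent to $f=\log d_E\in\BMO$.

\subsection{Porosity with a gauge}\label{sub:A}
Assume \ref{A}. For $B=B(x,R)$ put
\[
g(B)=h(B)\max\{1,d_E(x)/R\}.
\]
Since $d_E$ is $1$-Lipschitz, $g$ is a gauge. We claim that $d_E\approx g(B)$ on a fixed portion of $B$.

If $d_E(x)\ge2R$, then $d_E\approx d_E(x)$ and $d_E\ge R$ on $B$. In this case \eqref{gaugeporous} gives $\delta R\le h(B)\le2R/\delta$, so $d_E\approx g(B)$ on all of $B$.

If $d_E(x)<2R$, then $g(B)\approx h(B)$ and $d_E<3R$ on $B$. Hence
\[
\delta h(B)\le r_i\le d_E(x_i)\le3h(B)/\delta.
\]
On $\frac12B_i$ we have $\frac12d_E(x_i)\le d_E\le\frac32d_E(x_i)$, and these balls fill a portion at least $c/C_\mu$ of $B$. This proves the claim. Lemma \ref{lem:key}, with $m=\log g$, gives $f\in\BMO$.

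Conversely, let $f\in\BMO$. Then $g(B)=e^{f_B}$ and $h(B)=\min\{g(B),R\}$ are gauges. By Chebyshev's inequality there is $K\ge1$, independent of $B$, such that the set
\[
F=\tfrac12B\cap\{g(B)/K\le d_E\le Kg(B)\}
\]
has at least half the measure of $\frac12B$. Put $r=h(B)/(2K)$, and let $\{x_i\}$ be a maximal $2r$-separated subset of $F$. It is finite by doubling. The balls $B_i=B(x_i,r)$ are disjoint and lie in $B\setminus E$, and the balls $2B_i$ cover $F$. Also $\min\{d_E(x_i),R\}\le Kh(B)$. Thus \eqref{gaugeporous} holds with $\delta=1/(2K)$ and $c=1/(2C_\mu^2)$.

\subsection{Doubling hole functions}\label{sub:B}
If $f\in\BMO$, then \ref{B} holds by Lemma \ref{lem:bmo}(i). For the converse we also allow $a=0$. By \eqref{window} and Lemma \ref{lem:key}, it suffices to prove that $h_E^b$ is a gauge.

Let $d(x,y)\le R$ and $\theta=\theta(a,b)<1$. Doubling gives
\[
\mu(B(x,(2n+2)R))\le C_\mu(n+1)^{\log_2C_\mu}\mu(B(x,2R))<\theta^{-n}\mu(B(x,2R))
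\]
for some $n=n(\theta,C_\mu)$. Hence $\mu(B(x,2kR))>\theta\mu(B(x,(2k+2)R))$ for some $1\le k\le n$. Since
\[
B(x,2kR)\subset B(y,(2k+1)R)\subset B(x,(2k+2)R),
\]
Lemma \ref{lem:nested} shows that $h_E^b$ takes comparable values on the first two of these balls. As $h_E^b$ is doubling and $k\le n$, we obtain \eqref{gauge}. The proof of Theorem \ref{thm:main} is complete. \qed

\begin{remark}\label{rem:M}
Suppose that $E$ is weakly porous and $h_E(2B)\le Ch_E(B)$. Since $h_E$ increases when both the ball and its radius increase, it is a gauge. For $y\in B$, the ball $B(y,\min\{d_E(y),R\})$ lies in $2B\setminus E$. Hence $\min\{d_E(y),R\}\le Ch_E(B)$, and $E$ is porous with gauge $h_E$. The same bound gives $\sup_Bd_E\le C'g(B)$, where $g$ is the first gauge of Section \ref{sub:A}. Moreover $g(B)\approx e^{f_B}$ by Lemma \ref{lem:key}. The proof of Lemma \ref{lem:bmo}(ii) now gives $d_E^{-\alpha}\in A_1(X)$. This is a short proof of the sufficiency part of \cite[Theorem 1.1]{M}.
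\end{remark}

\begin{remark}
We have also shown that \ref{C} holds if and only if, for some gauge $g$, one has $d_E\approx g(B)$ on a fixed portion of every ball $B$. Both properties are unchanged when $d$ is replaced by a quasi-metric comparable to a power of $d$. By \cite{MS}, every quasi-metric arises in this way. The equivalence therefore holds in all spaces of homogeneous type with open balls and a Borel regular measure.
\end{remark}

\section{Proof of Theorem \ref{thm:threshold}}\label{sec:threshold}

\subsection{Above the threshold}
Suppose that $\kappa(X)>\theta(a,b)$, and choose $\lambda>1$ such that $\mu(B)>\theta(a,b)\mu(\lambda B)$ for all $B$. Let $E$ be $(a,b,\delta)$-porous, and let $n$ be an integer with $\lambda^n\ge2$. Applying Lemma \ref{lem:nested} to $n$ successive pairs of concentric balls, we see that $h_E^b$ is doubling with constant $\delta^{-n}$. By Section \ref{sub:B}, $\log d_E\in\BMO$, with a bound depending only on $a,b,\delta$ and $X$. Parts (i) and (ii) now follow from Lemma \ref{lem:bmo}.

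\begin{remark}\label{rem:general}
This proof of the $\BMO$ bound applies verbatim with $e^f$ in place of $d_E$, for any measurable $f\colon X\to\R$. It thus extends the two-median characterization of $\BMO(\R^n)$ in \cite{PU} to all spaces with $\kappa(X)>\theta(a,b)$.
\end{remark}

\subsection{Top-heavy functions}
Call a Borel function $G\ge0$, bounded on balls, \emph{top-heavy} with constants $(C_0,\sigma)$ if
\begin{equation}\label{top}
\mu_B\Big(G<\tau\sup_BG\Big)\le C_0\tau^\sigma\quad\text{for all balls }B\text{ and all }0<\tau<1.
\end{equation}
The maximum of two such functions is top-heavy with the same constants. So are $\min\{G,T\}$ and $TG$, for any constant $T>0$. A product $GG'$ of two such functions is top-heavy with constants $(2C_0,\sigma/2)$, as one sees by using \eqref{top} for each factor with $\sqrt\tau$.

\begin{lemma}\label{lem:glue}
Let $0\le a<b<b_1<1$, let $G$ be top-heavy with constants $(C_0,\sigma)$, and let $\delta\in(0,1)$ satisfy $C_0\delta^\sigma\le b_1-b$. Suppose that a Borel function $D\ge0$ and a ball $B$ satisfy one of the following:
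\begin{enumerate}
\item[$(\alpha)$] $D\ge G$ on $B$ and $\mu_B(D\ne G)\le a$;
\item[$(\beta)$] $D\le G$ on $B$ and $\mu_B(D=G)\ge b_1$.
\end{enumerate}
Then $\mu_B(D>r)>a$ implies $\mu_B(D>\delta r)\ge b$.
\end{lemma}

\begin{proof}
In either case, $\mu_B(D>r)>a$ forces $\sup_BG>r$. By \eqref{top}, $\mu_B(G>\delta r)\ge1-(b_1-b)$. In case $(\alpha)$ the conclusion is immediate. In case $(\beta)$ it follows on intersecting with $\{D=G\}$.
\end{proof}

\subsection{The threshold is sharp}

\begin{example}\label{ex:line}
Let $0\le u<v<1$. There are a metric $d$ on $X=\R$ and a measure $\mu$, comparable to the usual ones, such that $\kappa(X)=(1-v)/(1-u)$ and no ball satisfies $u<\mu_B((-\infty,0))<v$.
\end{example}

\begin{proof}
Put
\[
k=\frac{4v}{1-v},\qquad\xi=\frac{u(1-v)}{2v(1-u)}\in\Big[0,\frac12\Big).
\]
Let $\mu$ have density $1$ on $(0,\infty)$ and $k$ on $(-\infty,0)$. Let $d$ be the usual distance on each closed half-line. For $x,y\ge0$ set
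\[
d(x,-y)=\Phi(x,y):=\max\big\{x-y,\ \min\{x,(1-\xi)x+y\},\ \tfrac x2+y\big\}.
\]
We have $\Phi(x,0)=x$ and $\Phi(0,y)=y$. The function $\Phi$ is $1$-Lipschitz in each variable and satisfies $\Phi(x,y)\ge|x-y|$. These properties give the triangle inequality. Also $\frac12(x+y)\le\Phi(x,y)\le x+y$. So $d$ is comparable to the usual distance, and $\mu(B(z,r))\approx r$.

Let $\ell_+$ and $\ell_-$ be the lengths of the positive and negative parts of $B(z,r)$. There are three cases.
\begin{itemize}
\item If $r\le z$, then $\ell_+=2r$ and $\ell_-=\max\{0,2r-(2-\xi)z\}\le\xi r$. Thus $k\ell_-/\ell_+\le k\xi/2=u/(1-u)$.
\item If $0\le z<r$, then $\ell_+=z+r$ and $\ell_-=r-z/2$. Thus $k\ell_-/\ell_+\ge k/4=v/(1-v)$.
\item If $z<0$, then $\ell_-\ge r$ and $\ell_+\le2r$. Thus $k\ell_-\ge\ell_+v/(1-v)$.
\end{itemize}
This proves the assertion about densities.

The function $\Phi(\cdot,y)$ is piecewise linear with slopes at least $1/2$. Together with the formulas above, this shows that $r\mapsto\mu(B(z,r))$ is Lipschitz, uniformly in $z$, apart from one jump at $r=z$ when $z>0$. The ratio of the two values at the jump is
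\[
\frac{2+k\xi}{2+k/2}=\frac{1-v}{1-u}.
\]
Since $\mu(B(z,r))\approx r$, this ratio equals $\kappa(X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}\textup{(iii)}]
Choose $b_1\in(b,1)$ with $\theta(a,b_1)>\kappa_0$. If $\theta(a,b_1)=(1-b_1)/(1-a)$, use Example \ref{ex:line} with $(u,v)=(a,b_1)$ and let $A=(-\infty,0)$. Otherwise $a>0$, and we use it with $(u,v)=(1-b_1,1-a)$ and let $A=(0,\infty)$. In both cases $\kappa(X)=\theta(a,b_1)$, and every ball satisfies $\mu_B(A)\le a$ or $\mu_B(A)\ge b_1$.

Let $E=\Z\setminus A$. Let $G_0(z)$ be the usual distance from $z$ to $\Z$, and let $G_1(z)=|z|$. Both functions are top-heavy on the Euclidean line. They are therefore top-heavy in $X$, since each ball of $X$ lies in an interval of comparable measure. Put $D=G_1$ on $A$ and $D=G_0$ off $A$. Then $G_0\le D\le G_1$ and $d_E\approx D$.

Apply Lemma \ref{lem:glue} with $G_0$ when $\mu_B(A)\le a$, and with $G_1$ otherwise. It shows that $E$ is $(a,b)$-porous. However, $d_E\le1$ on a fixed portion of $B(0,R)$, while $d_E\ge R/4$ on another fixed portion. Letting $R\to\infty$, we see that $\log d_E\notin\BMO$.
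\end{proof}

\section{Proof of Theorem \ref{thm:spaces} and an application to weak porosity}\label{sec:spaces}

\subsection{The isoperimetric inequality implies sufficiency}
Assume \eqref{iso}, and let $E$ be $(a,b,\delta)$-porous. Put $f=\log d_E$ and $L=\log(1/\delta)$, and consider the open sets $A_\lambda=\{d_E>e^\lambda\}$. If a ball $B'$ satisfies $a<\mu_{B'}(A_\lambda)<b$, then two applications of \eqref{porous} give $\mu_{B'}(A_{\lambda-L})\ge b$ and $\mu_{B'}(A_{\lambda+L})\le a$. Thus $\mu_{B'}(|f-\lambda|\le L)\ge b-a$. By the weak type inequality,
\[
\mu\big(\partial_{a,b}(A_\lambda;\Lambda B)\big)\le\frac C{b-a}\,\mu\big(\Lambda B\cap\{|f-\lambda|\le L\}\big).
\]
If $m$ is a median of $f$ on $B$, it follows that
\[
\int_B|f-m|\ud\mu=\int_\R\min\{\mu(B\cap A_\lambda),\mu(B\setminus A_\lambda)\}\ud\lambda\le\frac{2C\Gamma L}{b-a}\,\mu(\Lambda B).
\]
This proves part (i).

\subsection{Nets with a prescribed mesh}
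In this subsection and the next, $\mu$ is reverse doubling and $\sigma$ is the exponent in \eqref{rd}. A constant is \emph{structural} if it depends only on $C_\mu$ and the constants in \eqref{rd}.

\begin{lemma}\label{lem:net}
Let $g\colon X\to[1,T]$ be a Borel function such that $g(y)\le Kg(z)$ whenever $d(y,z)\le\rho$, where $K\ge1$ and $\rho>0$. Then there are $\varepsilon>0$ and a set $E$ such that $q=d_E/(\varepsilon g)$ is top-heavy, $q\le K$, and
\begin{equation}\label{netlarge}
\mu_B(q<\tau)\le C\tau^\sigma,\qquad0<\tau<1,
\end{equation}
for all balls of radius at least $\rho$. The constants in \eqref{top} and \eqref{netlarge} depend only on $K$ and the structural constants.
\end{lemma}

\begin{proof}
Let $\varepsilon=\min\{\rho,\diam X\}/(4T)$ and $r=\varepsilon g$, so that $r\le\rho/4$. Let $E$ be a maximal set whose distinct points satisfy $d(\zeta,\zeta')\ge\max\{r(\zeta),r(\zeta')\}$. The balls $B(\zeta,r(\zeta)/2)$, $\zeta\in E$, are disjoint. By maximality, every $z$ has some $\zeta\in E$ with $d(z,\zeta)<\max\{r(z),r(\zeta)\}$. This maximum is then at most $Kr(z)$, so $q\le K$.

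Fix $B=B(x,R)$. In proving the estimates we may assume that $\tau$ is small.

\emph{Case 1: $R\ge r(x)$.} Every $z\in B$ has $r(z)\le KR$. Indeed, either $d(x,z)\le\rho$ and $r(z)\le Kr(x)$, or else $r(z)\le\rho<R$. If moreover $q(z)<\tau$, there is $\zeta\in E$ with $d(z,\zeta)<\tau r(z)$. For this $\zeta$ we have $z\in B(\zeta,K\tau r(\zeta))$ and $B(\zeta,r(\zeta)/2)\subset3K^2B$. Summing over all such $\zeta$ and using \eqref{rd}, we get
\[
\mu(B\cap\{q<\tau\})\le C(2K\tau)^\sigma\sum_\zeta\mu\big(B(\zeta,r(\zeta)/2)\big)\le C(2K\tau)^\sigma\mu(3K^2B).
\]
This proves \eqref{netlarge} and shows that $\mu(\overline E)=0$. Since $q\le K$, it also gives \eqref{top} for $q$ on $B$.

\emph{Case 2: $R<r(x)$.} On $4B$ the function $r$ is within a factor $K$ of $r(x)$. So it suffices to check \eqref{top} for $d_E$ on $B$. If $d_E(x)\ge2R$, then $d_E$ varies by at most a factor $3$ on $B$. Otherwise $\sup_Bd_E\le3R$, and the set $B\cap\{d_E<\tau\sup_Bd_E\}$ is covered by the balls $B(\zeta,3\tau R)$ with $\zeta\in E\cap4B$. The balls $B(\zeta,R/(2K))$ with these centers are disjoint and lie in $5B$. By \eqref{rd}, the set has measure at most $C(6K\tau)^\sigma\mu(5B)$.
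\end{proof}

\subsection{Sufficiency implies the isoperimetric inequality}
We first treat sets that fill a definite portion of a ball and miss a definite portion of it. Put $\omega=1/(2C_\mu^2)$.

\begin{proposition}\label{prop:weak}
Suppose that $(a,b)$-porosity is sufficient in $X$, and let $b<b'<1$. Then there are $\Lambda\ge1$ and $\gamma>0$ such that
\[
\mu\big(\partial_{a,b'}(A;\Lambda B_0)\big)\ge\gamma\mu(B_0)
\]
whenever $A$ is open and $B_0$ is a ball with $\omega\le\mu_{B_0}(A)\le1-\omega$.
\end{proposition}

\begin{proof}
Put $b_1=(b+b')/2$. We will choose a large $T\geq 2$, then $\Lambda\ge2T$ and $\gamma$ in terms of $T$. None of these choices will depend on $A$ or on $B_0=B(x_0,R_0)$. Suppose that $U=\partial_{a,b'}(A;\Lambda B_0)$ has measure less than $\gamma\mu(B_0)$.

\smallskip
\emph{Step 1: shrinking $A$.} Let $\psi=\dist(\cdot,X\setminus A)$. For $0<t\le R_0$, define
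\[
A'=\{\psi>t\},\qquad N=2\Lambda B_0\cap\{0<\psi<2t\},\qquad V=\partial_{a,b_1}(A';\Lambda B_0).
\]
A ball $B$ occurring in the definition of $V$ has $\mu_B(A)>a$. So either $B\subset U$, or $\mu_B(A)\ge b'$ and hence $\mu_B(N)\ge b'-b_1$. The weak type inequality gives $\mu(V)\le\mu(U)+C\mu(N)/(b'-b_1)$. Since $\mu(N)\to0$ as $t\to0$, we can fix $t$ such that $Z=V\cup N$ satisfies
\[
\mu(Z)\le2\gamma\mu(B_0).
\]
Put $\rho=t/3$ and
\[
W(y)=\sup\{\mu_B(Z):B\text{ is a ball of radius at least }\rho\text{ containing }y\}.
\]
Doubling the competing balls shows that $W(y)\le C_\mu W(z)$ whenever $d(y,z)\le\rho$. We claim that
\begin{equation}\label{Wone}
W=1\quad\text{on}\quad V\cup\big(\Lambda B_0\cap\{|\psi-t|\le2\rho\}\big).
\end{equation}
Indeed, if $y$ belongs to the second set, then $B(y,\rho)\subset N$. Now take a ball occurring in the definition of $V$. If its radius is at least $\rho$, it is itself a competitor contained in $Z$. If not, it lies in the second set, because it meets both $A'$ and $X\setminus A'$.

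\smallskip
\emph{Step 2: two top-heavy functions.} Define
\[
g_0=\min\big\{T,\max\{1,d(\cdot,x_0)/R_0\}\big\},\qquad g_1=\max\big\{g_0,\min\{T,1/W\}\big\}.
\]
We show that both are top-heavy with structural constants. It is enough to consider $d(\cdot,x_0)$ and $1/W$. We may assume that $\mu(Z)>0$, since otherwise $g_1\equiv T$. Let $B=B(x,R)$.

If $d(x,x_0)\ge2R$, then $d(\cdot,x_0)$ varies by at most a factor $3$ on $B$. Otherwise $S=\sup_Bd(\cdot,x_0)\le\min\{3R,\diam X\}$, and \eqref{rd} gives $\mu(B(x_0,\tau S))\le C\tau^\sigma\mu(5B)$.

For $1/W$ we use the argument of \cite{CR}. Let $w=\inf_BW>0$. A ball $B'$ that meets $B$ and has radius at least $\max\{R,\rho\}$ satisfies $B\subset3B'$, so $\mu_{B'}(Z)\le C_\mu^2w$. If $R\le\rho$, this shows that $W\le C_\mu^2w$ on $B$. If $R>\rho$, the remaining competitors lie in $3B$, and $\mu_{3B}(Z)\le w$. For $\tau<C_\mu^{-2}$ the weak type inequality then yields
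\[
\mu(B\cap\{W>w/\tau\})\le C\tau\mu(Z\cap3B)/w\le C\tau\mu(3B),
\]
as required.

\smallskip
\emph{Step 3: the set $E$.} Let $g=g_1$ on $A'$ and $g=g_0$ off $A'$. Note that $1\le g_0\le g\le g_1\le T$, and that $g_0=g_1$ both on $\{W=1\}$ and outside $TB_0$.

We check that $g$ satisfies the hypothesis of Lemma \ref{lem:net} with $K=\max\{2,C_\mu\}$. The functions $g_0$ and $g_1$ satisfy it, because $\rho\le R_0$. If $d(y,z)\le\rho$ and exactly one of $y,z$ belongs to $A'$, then $|\psi-t|\le\rho$ at both points. By \eqref{Wone}, $g=g_0$ at both points, so the hypothesis holds for this pair too.

Let $E,\varepsilon,q$ be given by Lemma \ref{lem:net}. Then $d_E=\varepsilon gq$ lies between $G_0=\varepsilon g_0q$ and $G_1=\varepsilon g_1q$. Both $G_0$ and $G_1$ are top-heavy with structural constants. We verify that Lemma \ref{lem:glue} applies to $D=d_E$ on every ball $B=B(x,R)$.

Suppose that $B\subset\Lambda B_0$. If $\mu_B(A')\le a$, then $(\alpha)$ holds with $G_0$. If $\mu_B(A')\ge b_1$, then $(\beta)$ holds with $G_1$. Otherwise $B\subset V$, so $d_E=G_0$ on $B$ by \eqref{Wone}, and $(\alpha)$ holds.

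Suppose that $B\not\subset\Lambda B_0$. If $B$ meets $TB_0$, then $\Lambda R_0\le\diam X$ and $2R>(\Lambda-T)R_0\ge\Lambda R_0/2$. It follows that $\Lambda B_0\subset7B$, and \eqref{rd} gives
\[
\mu(TB_0)\le C(T/\Lambda)^\sigma\mu(7B)\le(1-b_1)\mu(B)
\]
once $\Lambda/T$ is large enough. Outside $TB_0$ we have $d_E=G_1$. Thus $(\beta)$ holds with $G_1$, whether or not $B$ meets $TB_0$.

Consequently $E$ is $(a,b,\delta)$-porous, where $\delta$ depends only on $b$, $b'$ and the structural constants. By hypothesis, $\|\log d_E\|_{\BMO}\le C_*$ with $C_*$ independent of $T$, $\Lambda$, $\gamma$, $A$ and $B_0$.

\smallskip
\emph{Step 4: the contradiction.} On $B_0$ we have $g_0=1$. So $d_E\le K\varepsilon$ on $B_0\setminus A$, which is a portion at least $\omega$ of $B_0$. On the other hand, $d_E\ge\tau T\varepsilon$ on
\[
F=B_0\cap A'\cap\{W\le1/T\}\cap\{q\ge\tau\}.
\]
By the weak type inequality and \eqref{netlarge},
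\[
\mu_{B_0}(F)\ge\omega-2\gamma-CT\gamma-C\tau^\sigma.
\]
Fix a structural $\tau$ with $C\tau^\sigma\le\omega/4$, and take $\gamma=\gamma(T)$ so small that $\mu_{B_0}(F)\ge\omega/2$. Then
\[
C_*\ge\|\log d_E\|_{\BMO}\ge\frac\omega2\log\frac{\tau T}K.
\]
This is false if $T$ was chosen large enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spaces}\textup{(ii)}]
Let $\Lambda,\gamma$ be as in Proposition \ref{prop:weak}. Given $B=B(x,R)$ and an open set $A$, choose $F\in\{A,X\setminus A\}$ with $\mu_B(F)\le1/2$. Let $y\in B$ be a density point of $F$. Since $B\subset B(y,2R)\subset4B$, the density of $X\setminus F$ in $B(y,2R)$ is at least $\omega$. Let $B_y$ be the ball $B(y,2^{1-k}R)$ with the largest $k\ge0$ for which this remains true. Then $F$ has density at least $1/2$ in $\frac12B_y$, hence at least $\omega$ in $B_y$. Therefore $\omega\le\mu_{B_y}(A)\le1-\omega$.

By the $5r$-covering lemma, there are countably many of these balls $B_i$ such that the $\Lambda B_i$ are disjoint and the $5\Lambda B_i$ cover almost all of $F\cap B$. Each $\Lambda B_i$ lies in $(2\Lambda+1)B$. With $C=C(C_\mu,\Lambda)$, we conclude that
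\[
\mu(F\cap B)\le C\sum_i\mu(B_i)\le\frac C\gamma\sum_i\mu\big(\partial_{a,b'}(A;\Lambda B_i)\big)\le\frac C\gamma\,\mu\big(\partial_{a,b'}(A;(2\Lambda+1)B)\big).\qedhere
\]
\end{proof}

\subsection{Weak porosity, and some examples}
Say that $X$ has \emph{plump balls} if there is $\lambda\in(0,1)$ such that $B(x,R)\cap B(y,r)$ contains a ball of radius $\lambda r$ whenever $y\in B(x,R)$ and $0<r\le R$. Length spaces and ultrametric spaces have this property. For spaces with plump balls we obtain the exact replacement for annular decay in \cite[Theorem 1.3]{M}.

\begin{corollary}\label{cor:M}
Let $\mu$ be reverse doubling and let $X$ have plump balls. The following statements are equivalent:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item For all $c,\delta\in(0,1)$ there are $\alpha,C>0$ such that $[d_E^{-\alpha}]_{A_1}\le C$ whenever $E$ is weakly porous with constants $c,\delta$.
\item $X$ satisfies $I(0,b)$ for every $b\in(0,1)$.
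\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem \ref{thm:spaces} and Lemma \ref{lem:bmo}(ii), it suffices to show that weak porosity is quantitatively equivalent to $(0,b)$-porosity for some $b$. Let $B=B(x,R)$ and $S=\sup_Bd_E$. Plumpness gives the first of the inequalities
\[
\tfrac\lambda2\min\{S,R\}\le h_E(B)\le2\min\{S,R\},
\]
and the second is clear.

Let $E$ be weakly porous. If $S>3R$, then $d_E\ge S/3$ on $B$. Otherwise $d_E\ge\delta\lambda S/12$ on the balls $\frac12B_i$, which fill a portion at least $c/C_\mu$ of $B$. So $E$ is $(0,c/C_\mu)$-porous.

Conversely, let $E$ be $(0,b,\delta)$-porous. Then $F=B\cap\{d_E>\delta S/2\}$ satisfies $\mu_B(F)\ge b$. Put $r=\frac\delta2\min\{S,R\}$, and take a maximal $2r$-separated set $\{y_i\}\subset F$. Choose balls $B_i\subset B\cap B(y_i,r)$ of radius $\lambda r\ge\lambda\delta h_E(B)/4$. They are disjoint and do not meet $E$, and the balls $(3/\lambda)B_i$ cover $F$. Hence $E$ is weakly porous.
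\end{proof}

\begin{example}
The isoperimetric inequalities do not imply annular decay. Let $X=[0,3]$, with Lebesgue measure and $d(x,y)=\min\{|x-y|,1\}$. This space is connected and has plump balls, and $\kappa(X)\le1/3$. We show that it satisfies $I(a,b)$ for all $0\le a<b<1$, with $\Lambda=1$.

A ball $J$ of radius at most $1$ is an interval, and its open subintervals are balls. Suppose that $\mu_J(A)\le a$. By expanding a small interval continuously, we see that almost every point of $J\cap A$ lies in a subinterval of $J$ where $A$ has density $(a+b)/2$. If $\mu_J(A)\ge b$, the same holds for almost every point of $J\setminus A$. In the remaining case $\partial_{a,b}(A;J)=J$.

The only other ball is $X$. If some interval $(s,s+1)$, $0\le s\le2$, has density in $(a,b)$, then \eqref{iso} holds with $\Gamma=3/2$. If not, then by continuity these densities are all at most $a$ or all at least $b$. The preceding argument then applies to $(0,1)$, $(1,2)$ and $(2,3)$ simultaneously.
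\end{example}

\begin{remark}\label{rem:limits}
Theorem \ref{thm:spaces}(ii) fails without reverse doubling. In $\Z$ with counting measure no nonempty set is null, so sufficiency is vacuous, while $A=\{0\}$ violates $I(1/3,b')$ for every $b'$.

It also fails without uniformity in $E$. Let $X$ consist of two unit segments with length measure, any two points of different segments being at distance $1$. One of the segments violates $I(a,b')$ whenever $1/2\notin(a,b')$. Yet for every $(a,b)$-porous set $E$, the function $\log d_E$ is in $\BMO$ of each segment by Remark \ref{rem:general}, and hence in $\BMO(X)$.
\end{remark}

\section{Muckenhoupt exponents and $A_p$ conditions}\label{sec:range}

In $\R^n$, the range of admissible $\alpha$ is described in \cite{PU} by a family of exponents indexed by $p$. Two exponents suffice, in any doubling space. The argument is elementary, and follows the classical link between $A_p$ conditions and John--Nirenberg exponents \cite{GJ}.

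Let $m(B)=h_E^{1/2}(B)$. Define $\Mu_+(E)$ and $\Mu_-(E)$ as the suprema of those $\beta\ge0$ for which, respectively,
\[
\mu_B\big(d_E<\tau m(B)\big)\le C\tau^\beta\qquad\text{and}\qquad\mu_B\big(d_E>m(B)/\tau\big)\le C\tau^\beta
\]
hold for some $C$, all balls $B$ and all $0<\tau<1$. By the John--Nirenberg inequality and Lemma \ref{lem:bmo}(i), both numbers are positive under the conditions of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:range}
Let $1<p<\infty$ and $\alpha\ne0$. Then $d_E^{-\alpha}\in A_p(X)$ if and only if
\[
-\min\{\Mu_-(E),(p-1)\Mu_+(E)\}<\alpha<\min\{\Mu_+(E),(p-1)\Mu_-(E)\}.
\]
\end{theorem}

\begin{proof}
Let $\alpha>0$ and $\beta=\alpha/(p-1)$. The $A_p$ product of $d_E^{-\alpha}$ on $B$ equals
\[
\fint_B\Big(\frac{m(B)}{d_E}\Big)^\alpha\ud\mu\,\bigg(\fint_B\Big(\frac{d_E}{m(B)}\Big)^\beta\ud\mu\bigg)^{p-1}.
\]
By \eqref{quantile}, both averages are at least $1/2$. So $d_E^{-\alpha}\in A_p(X)$ if and only if both are bounded uniformly in $B$. Integrating the distribution functions shows that they are bounded when $\alpha<\Mu_+(E)$ and $\beta<\Mu_-(E)$.

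Conversely, if $d_E^{-\alpha}\in A_p(X)$, then $d_E^{-s\alpha}\in A_p(X)$ for some $s>1$, by Proposition \ref{prop:standard}(3). Chebyshev's inequality gives $\Mu_+(E)\ge s\alpha$ and $\Mu_-(E)\ge s\beta$. For $\alpha<0$ the two exponents exchange roles.
\end{proof}

If $d_E^{-\alpha}\in A_1(X)$ for some $\alpha>0$, then $\sup_Bd_E\le Cm(B)$ by Lemma \ref{lem:bmo}(iii) and \eqref{window}, so $\Mu_-(E)=\infty$. The range then reduces to $(1-p)\Mu_+(E)<\alpha<\Mu_+(E)$, which is the form found in \cite[Theorem 9.5]{M}.

\end{document}
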